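\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}

\newtheorem{thmintro}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\Yb}{\overline{Y}}
\newcommand{\Vb}{\overline{V}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Spec}{\operatorname{Spec}}
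\newcommand{\ord}{\operatorname{ord}}
\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\hofib}{\operatorname{hofib}}
\newcommand{\ssup}{\mathrm{ssup}}

\begin{document}
\title[The strong sup modulus condition and relative $K$-theory]{The cycle class map for higher zero-cycles with modulus is a rational isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be an effective Cartier divisor on a smooth quasi-projective variety $\Xb$ of dimension $d$ over a field. We prove that Binda's cycle class map identifies the rational Chow group with strong sup modulus $\CH^{d+n}(\Xb|D,n)$ with the part of weight $d+n$ of $K_n(\Xb;D)$, for every $n\geq0$. The divisor is fixed and arbitrary. We also compute the strong sup complex near $D$, in every codimension, by a spectral sequence starting from ordinary higher Chow groups. It follows that the isomorphism does not extend to cycles of any positive dimension.
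\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection{}
For a smooth variety, the theorem of Bloch and Levine \cite{Bloch,LevRev} identifies the rational higher Chow groups with the Adams eigenspaces of $K$-theory. The additive Chow groups of Bloch--Esnault \cite{BE} and the Chow groups with modulus of Binda--Saito \cite{BS} were introduced to do the same for the relative groups $K_n(\Xb;D)$, where $D$ is a possibly non-reduced divisor.

In \cite{Binda}, Binda constructed a homomorphism
\[
\cyc\colon \CH^{d+n}(\Xb|D,n)_{\ssup}\otimes\Q\longrightarrow K_n(\Xb;D)^{(d+n)},\qquad d=\dim\Xb,
\]
when $D_{\rm red}$ has strict normal crossings. The subscript denotes the \emph{strong sup} modulus condition of Krishna--Park \cite{KP}, which is more restrictive than the \emph{sum} condition of \cite{BS}. He expected $\cyc$ to be injective. He also left open whether it exists integrally, and what happens for cycles of positive dimension.

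\subsection{}
For $n=0$, injectivity results for affine varieties and for surfaces are due to Binda--Krishna, Gupta--Krishna and Binda--Krishna--Saito \cite{BK,GK0,BKS}. Iwasa--Kai \cite{IK} compare Chow groups with modulus and relative $K_0$ in every codimension in the affine case. For $n>0$, Gupta--Krishna \cite{GK1} construct an integral cycle class map between the pro-groups indexed by the multiples of $D$. They prove that it is a pro-isomorphism onto relative Milnor $K$-theory for truncated polynomial rings, building on R\"ulling's computation of additive Chow groups \cite{Rul}; see also \cite{GK2}.

\subsection{}
Our first result proves Binda's expectation and determines the image of the map. It requires neither normal crossings nor a passage to pro-groups.

\begin{thmintro}[see Theorems \ref{thm:conditions} and \ref{thm:main}, and Proposition \ref{prop:exists}]\label{thm:A}
Let $\Xb$ be a smooth quasi-projective scheme of pure dimension $d$ over a field $k$, and let $D$ be any effective Cartier divisor on it. For every $n\geq0$ the cycle class map is an isomorphism
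\[
\CH^{d+n}(\Xb|D,n)_{\ssup}\otimes\Q\xrightarrow{\ \simeq\ }K_n(\Xb;D)^{(d+n)}.
\]
If $k$ is perfect, it comes from a homomorphism $\CH^{d+n}(\Xb|D,n)_{\ssup}\to K_n(\Xb;D)$. Over any field, the strong sup and the sum conditions define the same integral group $\CH^{d+n}(\Xb|D,n)$.
\end{thmintro}

Our second result concerns all cycles. Away from $D$ the strong sup complex is Bloch's complex, so we localize along $D$.

\begin{thmintro}[see Theorem \ref{thm:ss}]\label{thm:B}
Assume that $\Xb$ is connected. Let $R$ be its semi-local ring at finitely many points of $D$, and let $t\in R$ be an equation of $D$. For every $q$ there is a spectral sequence
\[
E^1_{r,m}=\varinjlim_W\CH_{d+r-q}\bigl(W\setminus\{tu_1\cdots u_r=0\},m\bigr)\ \Longrightarrow\ \CH^q(R|D,m+2r-1)_{\ssup}.
\]
Here $1\leq r\leq q$, and $W$ runs over the closed subsets of $\Spec R[u_1,\dots,u_r]$ that are finite over $R$.
\end{thmintro}

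At a generic point of $D$ this gives an explicit presentation of $\CH^q(R|D,q)_{\ssup}$ (Corollary \ref{cor:dvr}). It also shows that Theorem \ref{thm:A} is sharp. In every positive dimension there is a group of cycles with strong sup modulus that has infinite rank, although all relative $K$-groups of the pair vanish (Corollary \ref{cor:sharp}).

Two remarks on the scope of these results and on their sources are in order.
\begin{enumerate}
\item We do not obtain the conjectural comparison of relative $K$-theory with the sum complex in all codimensions. Our results show that the strong sup complex cannot replace the sum complex in that conjecture.
\item The injectivity in Theorem \ref{thm:A} rests on two deep results: the doubling theorem of Binda--Krishna \cite{BK} and Levine's Riemann--Roch theorem for zero-cycles on singular varieties \cite{LevRR}. We reduce to them by an excision theorem in top weight, proved by the method of Soul\'e \cite{Soule}. The idea of exchanging a Milnor $K$-theory degree for a factor $(\P^1,0+\infty)$ also underlies the $K$-groups of geometric type; see \cite{KY} and \cite{Binda}.
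\end{enumerate}

\subsection{}
Section \ref{sec:cycles} presents the groups of higher zero-cycles by symbols. Section \ref{sec:K} studies the top weight of relative $K$-theory. Theorem \ref{thm:A} is completed in Section \ref{sec:main}. Section \ref{sec:positive}, which is independent of Sections \ref{sec:K} and \ref{sec:main}, treats cycles of positive dimension.

\subsection*{Notations}
Throughout, $\Xb$ is smooth and quasi-projective of pure dimension $d$ over a field $k$, the divisor $D$ is effective Cartier, and $X=\Xb\setminus D$. Tame symbols are normalized by $\partial\{\pi,u_1,\dots,u_n\}=\{\bar u_1,\dots,\bar u_n\}$. A symbol with an entry in $1+\fm$ has trivial tame symbol.

\section{Higher zero-cycles and moduli conditions}\label{sec:cycles}

\subsection{The cycle complexes}
Let $\square=\P^1\setminus\{1\}$, with faces $0$ and $\infty$. Let $V\subset X\times\square^n$ be an integral closed subscheme meeting the faces properly, and let $\Vb^N$ be the normalization of its closure in $\Xb\times(\P^1)^n$. It satisfies the \emph{sum} condition if $D\leq\sum_i\{y_i=1\}$ on $\Vb^N$. It satisfies the \emph{strong sup} condition if $D\leq\{y_i=1\}$ on $\Vb^N$ for some $i$. For $n=0$, both conditions mean that the closure of $V$ misses $D$.

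Modulo degenerate cycles, those of codimension $q$ form complexes $z^q(\Xb|D,*)_{\ssup}\subset z^q(\Xb|D,*)_\Sigma$, with differential $\sum_i(-1)^i(\partial_i^\infty-\partial_i^0)$. Their homology groups are $\CH^q(\Xb|D,n)_{\ssup}$ and $\CH^q(\Xb|D,n)_\Sigma$.

\subsection{A presentation by symbols}
Put $Z_n(X)=\bigoplus_xK_n^M(k(x))$, where $x$ runs over the closed points of $X$. By a \emph{curve over $(\Xb;D)$} we mean a finite morphism $\nu\colon C\to\Xb$ from a regular connected curve, with image not contained in $D$. For such a curve we write
\[
F=k(C),\qquad D_C=\nu^*D,\qquad G=\{f\in F^\times: f\equiv1\bmod D_C\}.
\]
For $\xi\in K^M_{n+1}(F)$ we set
\[
\partial_C(\xi)=\sum_{c\notin D_C}N_{k(c)/k(\nu(c))}\partial_c(\xi)\in Z_n(X).
\]

\begin{df}
Let $R_n(\Xb|D)\subset Z_n(X)$ be generated by the elements $\partial_C(\{f\}\gamma)$, for all curves $C$, all $f\in G$ and all $\gamma\in K_n^M(F)$. Put $A_n(\Xb|D)=Z_n(X)/R_n(\Xb|D)$.
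\end{df}

Thus $A_0(\Xb|D)=\CH_0(\Xb|D)$. For a closed point $P$ of $X\times\square^n$ outside the faces and lying over $x$, put
\[
\theta(P)=N_{k(P)/k(x)}\{y_1(P),\dots,y_n(P)\}\in Z_n(X).
\]
By Nesterenko--Suslin and Totaro \cite{NS,Totaro}, $\theta$ induces isomorphisms $\CH^n(k(x),n)\simeq K_n^M(k(x))$. Their inverses define a surjection
\[
\sigma\colon Z_n(X)\to\CH^{d+n}(\Xb|D,n)_{\ssup},\qquad\sigma\theta(P)=[P].
\]

Let $C$ be a curve and let $g_0,\dots,g_n\in F\setminus\{0,1\}$. Suppose that at each point outside $D_C$, either at most one $g_i$ is a non-unit, or some $g_i$ takes the value $1$. Then the push-forward $\Gamma$ of the graph of $(g_0,\dots,g_n)$ to $X\times\square^{n+1}$ meets the faces properly. Directly from the definitions,
\begin{equation}\label{eq:graph}
\theta(\partial\Gamma)=\pm\partial_C\{g_0,\dots,g_n\}.
\end{equation}

\begin{thm}\label{thm:conditions}
The maps $\sigma$ and $\theta$ induce isomorphisms
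\[
A_n(\Xb|D)\xrightarrow{\ \sigma\ }\CH^{d+n}(\Xb|D,n)_{\ssup}\longrightarrow\CH^{d+n}(\Xb|D,n)_\Sigma\xrightarrow{\ \theta\ }A_n(\Xb|D).
\]
\end{thm}

The first two arrows are onto, and the composite of all three is the identity. So it is enough to show that the outer arrows are well defined. This is the content of the next two Lemmas. The case $n=0$ holds by definition, so we take $n\geq1$.

\begin{lem}
The map $\sigma$ kills $R_n(\Xb|D)$.
\end{lem}
\begin{proof}
Fix a curve $C$ and put $\Phi=\sigma\partial_C$. Unless stated otherwise, points of $C$ are taken outside $D_C$. Call $(f,g_1,\dots,g_n)$ \emph{good} if $f\in G$ and if, at every point, either $f$ takes the value $1$ or at most one entry is a non-unit. Since $f\in G$, the graph satisfies the strong sup condition. Hence $\Phi$ kills good symbols, by \eqref{eq:graph}.

We first decompose $\Phi$ into local terms. Fix a point $c$, an element $f\in F^\times$ and an element $\gamma\in K_n^M(F)$. Write $\gamma$ as a sum of symbols, and let $T$ be a finite set containing $c$ and all zeros and poles of their entries. By weak approximation there is $f_c\in G$ with $f_c/f\in1+\fm_c$ and with value $1$ on $T\setminus\{c\}$. Put
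\[
\phi_c(f,\gamma)=\Phi(\{f_c\}\gamma).
\]
For fixed $T$, two choices differ by good symbols. Enlarging $T$, we see that $\phi_c$ is independent of all choices and is bi-additive. For $f\in G$, the function $f/\prod_{c\in T}f_c$ takes the value $1$ on $T$, so that
\begin{equation}\label{eq:local}
\Phi(\{f\}\gamma)=\sum_{c\in T}\phi_c(f,\gamma).
\end{equation}
We will show that $\phi_c=0$.

By construction, $\phi_c(f,\{g_1,\dots,g_n\})=0$ if at most one of $f,g_1,\dots,g_n$ is a non-unit at $c$. The group $K_n^M(F)$ is generated by symbols with at most one non-unit at $c$. Hence $\phi_c(f,-)=0$ whenever $f$ is a unit at $c$. Now fix $u=\{u_2,\dots,u_n\}$ with all $u_i$ units at $c$. It remains to find one pair of functions $\pi,g$, both with a simple pole at $c$, such that $\phi_c(\pi,\{g\}u)=0$.

Let $B$ be the set of zeros and poles of the $u_i$. Choose $\pi\in G$ with a simple pole at $c$ and with value $1$ on $B$. Choose $w\neq1$, a unit at $c$, such that both $w$ and $\pi w$ vanish at the points of $D_C$, at the points of $B$, and at all zeros and poles of $\pi$ other than $c$. Set
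\[
g=1-\pi w,\qquad h=\frac{1-\pi w}{1-w}=1+\frac{w(1-\pi)}{1-w}.
\]
Then $g$ has a simple pole at $c$, and $h\in G$. The Steinberg relations for $\pi w$ and for $w$ give $\{\pi,g\}=\{h,w\}$.

The function $h$ takes the value $1$ at every zero of $w$, and in particular on $B$. At a pole of $w$ it takes the same value as $\pi$, which is a unit there. So \eqref{eq:local} gives $\Phi(\{h,w\}u)=0$, and therefore $\Phi(\{\pi,g\}u)=0$. At a point $c'\neq c$, either $\pi$ is a unit, or $g$ and all the $u_i$ are units. Hence $\phi_{c'}(\pi,\{g\}u)=0$. By \eqref{eq:local} again, $\phi_c(\pi,\{g\}u)=0$.
\end{proof}

\begin{lem}
If $V\subset X\times\square^{n+1}$ is an integral curve that meets the faces properly and satisfies the sum condition, then $\theta(\partial V)\in R_n(\Xb|D)$.
\end{lem}
\begin{proof}
If $V$ lies over a closed point of $X$, then $\theta(\partial V)=0$ by \cite{Totaro}. Otherwise $C=\Vb^N$ is a curve over $(\Xb;D)$. By \eqref{eq:graph}, it suffices to prove that $\xi=\{y_1,\dots,y_{n+1}\}$ lies in the ideal $(G)$ of $K_*^M(F)$.

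Write $D_C=\sum m_c[c]$. The Steinberg relations for $-a(1+b)$ and for $-a$ give the familiar identity (compare \cite[Lemma 4.1]{BlK})
\[
\{1+a,1+b\}=-\Bigl\{1+\frac{ab}{1+a},\,-a(1+b)\Bigr\}.
\]
Applying it repeatedly and using the sum condition, we find that $\xi$ lies in the ideal generated by $1+\fm_c^{m_c}$, for each $c\in D_C$.

To combine the points, let $D_C=D_1+D_2$ with disjoint supports, and let $G_1,G_2$ be the corresponding subgroups of $F^\times$. Put $Q=K_*^M(F)/(G)$ and $Q_i=K_*^M(F)/(G_i)$. By induction on the number of points, it is enough to show that $Q\to Q_1\oplus Q_2$ is injective in positive degrees.

Weak approximation gives $F^\times/G=H_1\times H_2$, where $H_i=F^\times/G_i$. The group $H_i$ is generated by the nonzero functions vanishing on the scheme $D_i$. Given such functions $a$ for $D_1$ and $b$ for $D_2$, choose $x$ close to $a$ along $D_1$, with $1-x$ close to $b$ along $D_2$. The classes of $x$ and $1-x$ are $(a,1)$ and $(1,b)$. Hence $H_1\cdot H_2=0$ in $Q$.

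Next, given $x\neq0,1$, choose $x'\in G_2$ close to $x$ along $D_1$. The relation $\{x',1-x'\}=0$ shows that the product of $(x,1)$ and $(1-x,1)$ vanishes in $Q$. So the inclusion of $H_1$ induces a ring map $Q_1\to Q$, and likewise for $H_2$. In positive degrees the sum $Q_1\oplus Q_2\to Q$ is onto, and its composite with $Q\to Q_1\oplus Q_2$ is the identity. The assertion follows.
\end{proof}

\section{Relative $K$-theory in top weight}\label{sec:K}

\subsection{Adams operations}
For a closed subscheme $T'$ of a quasi-projective $k$-scheme $T$, let $\bK(T;T')=\hofib(\bK(T)\to\bK(T'))$. We use non-connective $K$-theory, which satisfies Zariski descent \cite{TT}.

Fix an integer $\ell>1$ and write $\psi=\psi^\ell$. This operation is induced by a pointed endomorphism of the presheaf of spaces $\Omega^\infty\bK$. It acts additively on absolute and relative $K$-groups of non-negative degree, with or without supports \cite{GS,LevLambda}. For a group $M$ with an action of $\psi$, let $M^{(j)}\subset M_\Q$ be the generalized eigenspace for $\ell^j$.

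We use two classical facts, due to Soul\'e \cite[Th\'eor\`emes 1--3]{Soule}. The extension of the first from fields to local rings rests on \cite{NS}.
\begin{enumerate}
\item[(W1)] If $R$ is local with infinite residue field, then $K_m(R)_\Q=\bigoplus_{0\leq j\leq m}K_m(R)^{(j)}$, with $\psi=\ell^j$ on the $j$-th summand, and $K_m^M(R)_\Q\simeq K_m(R)^{(m)}$.
\item[(W2)] If $x$ is a regular closed point of codimension $d$ in $T$, then the push-forward to $K$-theory with support in $x$ raises weights by $d$.
\end{enumerate}
For the rest of this Section, $k$ is algebraically closed, $n\geq0$ and $N=d+n$.

\subsection{Excision}
Let $\cK_m(T;T')$ be the Zariski sheaf of relative $K$-groups on $T$.

\begin{lem}\label{lem:edge}
If $\dim T\leq d$, the edge map induces an isomorphism
\[
H^d\bigl(T,\cK_N(T;T')^{(N)}\bigr)\xrightarrow{\ \simeq\ }K_n(T;T')^{(N)}.
\]
\end{lem}
\begin{proof}
Write $\cK_m=\cK_m(T;T')$. Its stalks fit in exact sequences
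\[
K_{m+1}(R)\to K_{m+1}(R/I)\to K_m(R,I)\to K_m(R).
\]
Symbols lift from $R/I$ to $R$, so by (W1) the first map is onto in weight $m+1$. Hence $\prod_{j=0}^m(\psi-\ell^j)^2$ kills $\cK_{m,\Q}$. Put $\Theta=\prod_{j=0}^{N-1}(\psi-\ell^j)^2$. It kills $\cK_{m,\Q}$ for $0\leq m<N$, and it is invertible on every space $M^{(N)}$. Moreover $H^d(T,\cK_N)^{(N)}=H^d(T,\cK_N^{(N)})$.

Let $\cF$ be the sheaf of relative $K$-theory spectra, and put $L_m=\pi_nR\Gamma(T,\tau_{\geq m}\cF)$. Then $L_n=K_n(T;T')$, and $L_N=H^d(T,\cK_N)$ because $\dim T\leq d$. The edge map is $L_N\to L_n$. For $n\leq m<N$ we have exact sequences
\[
H^{m-n-1}(T,\cK_m)\to L_{m+1}\to L_m\to H^{m-n}(T,\cK_m).
\]
They come from the tower of connective covers of the pointed sheaf of spaces $\Omega^\infty\cF$. Using the loop structure to form differences, we regard $\Theta$ as a pointed endomorphism of $\Omega^\infty\cF$. It therefore acts on these sequences, and it sends the two outer groups into their torsion subgroups. We do not need its additivity on the intermediate groups $L_m$.

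If $\eta\in L_m$, a nonzero multiple of $\Theta\eta$ thus lifts to $L_{m+1}$. If $\eta\in L_{m+1}$ dies in $L_m$, then $\Theta\eta$ is torsion. Applying each statement $d$ times, we see that $\Theta^d$ kills the cokernel and the kernel of $L_{N,\Q}\to L_{n,\Q}$. This map is therefore an isomorphism on the generalized eigenspaces for $\ell^N$.
\end{proof}

\begin{prop}\label{prop:excision}
Let $T$ be quasi-projective of dimension $d$, with closed subschemes $\Xb$ and $T'$ whose scheme-theoretic intersection is $D$. Assume that $T$ coincides with $\Xb$ outside $T'$, and with $T'$ outside $\Xb$. Then restriction is an isomorphism
\[
K_n(T;T')^{(N)}\xrightarrow{\ \simeq\ }K_n(\Xb;D)^{(N)}.
\]
\end{prop}
\begin{proof}
Let $\cM(T;T')$ be the kernel of $\cK^M_N(\cO_T)_\Q\to\cK_N^M(\cO_{T'})_\Q$, and define $\cM(\Xb;D)$ in the same way. At a point of $T'$, this kernel is generated by the symbols with an entry in $1+I_{T'}$, since units and Steinberg relations lift. The maps $\cO_T\to\cO_{\Xb}$ and $I_{T'}\to I_D$ are onto. Together with (W1), this shows that the three maps
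\[
\cK_N(T;T')^{(N)}\to\cM(T;T')\to\cM(\Xb;D)\leftarrow\cK_N(\Xb;D)^{(N)}
\]
are onto. They are isomorphisms outside $D$, and $\dim D<d$. Hence they induce isomorphisms on $H^d$, and Lemma \ref{lem:edge} applies.
\end{proof}

\subsection{Exchanging a degree for a dimension}\label{ssec:exchange}
Let $n\geq1$, and put
\[
\Yb=\Xb\times\P^1,\qquad E'=D\times\P^1+\Xb\times\{\infty\},\qquad E=E'+\Xb\times\{0\}.
\]
Proposition \ref{prop:excision} applies to $(T;T')=(E;E')$. The boundary map of the triple $(\Yb,E,E')$ therefore gives
\[
\delta\colon K_n(\Xb;D)^{(N)}\simeq K_n(E;E')^{(N)}\longrightarrow K_{n-1}(\Yb;E)^{(N)}.
\]

To go back we use the projective bundle formula, as in \cite[Section 2]{Binda}. For a $k$-scheme $V$ write $\mathbf F(V)=\bK(\Xb\times V;D\times V)$, and let
\[
\mathbf M=\hofib\bigl(\mathbf F(\P^1)\to\mathbf F(0)\times\mathbf F(\infty)\bigr).
\]
The spectrum $\mathbf F(\P^1)$ is the sum of two copies of $\bK(\Xb;D)$, embedded by pull-back and by push-forward from the point $1$. Both restriction maps are the projection on the first copy. Hence
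\[
\pi_{n-1}\mathbf M=K_n(\Xb;D)\oplus K_{n-1}(\Xb;D),
\]
where the first summand is the boundary of $\pi_n\mathbf F(0)$ and the second is pushed forward from $1$. Composing the natural map $\bK(\Yb;E)\to\mathbf M$ with the first projection, we get
\[
\rho\colon K_{n-1}(\Yb;E)\to K_n(\Xb;D).
\]
For a closed point $x$ outside the divisor and a class $\beta\in K_*^M(k(x))$, let $[x,\beta]$ be the push-forward of $\beta$ to relative $K$-theory.

\begin{lem}\label{lem:exchange}
We have $\rho\delta=\mathrm{id}$. For $x\in X(k)$, $a\in k^\times$ and $\beta\in K_{n-1}^M(k)$, we have
\[
\delta[x,\beta\{a\}]=\pm\bigl([(x,a),\beta]-[(x,1),\beta]\bigr),\qquad\rho[(x,a),\beta]=\pm[x,\beta\{a\}]
\]
with rational coefficients. The sign depends only on $n$.
\end{lem}
\begin{proof}
Restriction maps the fiber sequence
\begin{equation}\label{eq:triple}
\bK(\Yb;E)\to\bK(\Yb;E')\to\bK(E;E')
\end{equation}
to the fiber sequence $\mathbf M\to\hofib(\mathbf F(\P^1)\to\mathbf F(\infty))\to\mathbf F(0)$. This gives $\rho\delta=\mathrm{id}$.

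Since $x\notin D$, push-forward along $\{x\}\times\P^1\to\Yb$ maps the fiber sequence
\[
\bK(\P^1;0+\infty)\to\bK(\P^1;\infty)\to\bK(k)
\]
to \eqref{eq:triple}. The function $(y-a)/(y-1)$ has divisor $[a]-[1]$, value $1$ at $\infty$ and value $a$ at $0$. So the boundary of $a\in K_1(k)$ in $K_0(\P^1;0+\infty)$ is $\pm([a]-[1])$. The boundary is $K_*(k)$-linear, which proves the formula for $\delta$. Apply $\rho$ and use $\rho[(x,1),\beta]=0$ to get the other formula.
\end{proof}

\section{The cycle class map for higher zero-cycles}\label{sec:main}

\subsection{The map for an arbitrary divisor}
Let $k$ be any field. Define $\cyc\colon Z_n(X)\to K_n(\Xb;D)$ by $(x,\beta)\mapsto[x,\beta]$, as in \cite{GK1}. Rationally it lands in weight $d+n$, by (W2).

\begin{rmk}
Up to a sign depending on $n$, the composite $\cyc\circ\,\theta$ is the map of \cite{Binda}. Indeed, the delooping used there commutes with push-forward along $\Spec k(P)\to\Xb$, and Milnor norms are compatible with Quillen transfers. This reduces us to a rational point $(a_1,\dots,a_n)$ of $\square^n$ over a field. Its class is the external product of the classes of the points $a_i\in\square$. Each of these is $\pm\{a_i\}$, by the computation on $\P^1$ in Lemma \ref{lem:exchange}.
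\end{rmk}

\begin{prop}\label{prop:exists}
The group $\cyc(R_n(\Xb|D))$ is torsion. It is zero if $k$ is perfect.
\end{prop}
\begin{proof}
A curve $\nu\colon C\to\Xb$ is finite, of finite Tor-dimension, and Tor-independent of $D$. It therefore induces a push-forward $\bK(C;D_C)\to\bK(\Xb;D)$, compatible with the classes of points. Let $R$ be the semi-local ring of $C$ at $D_C$, and let $I$ be the ideal of $D_C$. The localization sequence reads
\[
K_{n+1}(R,I)\to\bigoplus_{c\notin D_C}K_n(k(c))\to K_n(C;D_C).
\]
So it suffices to lift $\{f\}\gamma\in K_{n+1}(F)$, or a multiple of it if $k$ is imperfect, to $K_{n+1}(R,I)$. This is clear if $n=0$ or if $D_C$ is empty.

We reduce to $n=1$. If $k$ is finite and $n\geq2$, then $Z_n(X)=0$ and there is nothing to prove. If $k$ is infinite, let $\pi,\pi'$ be non-associate primes of the principal ideal domain $R$. For general $\lambda\in k^\times$ the element $w=\pi+\lambda\pi'$ is a unit, and $\{\pi/w,\lambda\pi'/w\}=0$. Also $\{\pi,\pi\}=\{\pi,-1\}$. Hence $K_n^M(F)$ is generated by symbols $\{g,u_2,\dots,u_n\}$ with $u_i\in R^\times$. Since $K_*(R,I)$ is a $K_*(R)$-module, it is enough to lift $\{f,g\}$.

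The tame symbols of $\{f,g\}$ vanish along $D_C$, so it comes from some $\eta\in K_2(R)$. We must compute the image of $\eta$ in each factor $K_2(A)$ of $K_2(R/I)$, where $A=\cO_{C,c}/\pi^m\simeq k(c)[\pi]/\pi^m$. The group $K_2(\cO_{C,c})$ injects into $K_2(F)$ \cite{DS}. Write $g=u\pi^e$ with $u$ a unit at $c$, and $f=1-a\pi$ with $a\in(\pi^{m-1})$. Then $\eta=\{f,u\}+e\langle a,\pi\rangle$ at $c$, where $\langle a,\pi\rangle$ is the Dennis--Stein symbol with image $\{1-a\pi,\pi\}$.

The first term dies in $K_2(A)$, and the second lies in $K_2(A,(\pi))$. In characteristic $p$ this group is $p$-primary torsion, and it vanishes if $k(c)$ is perfect \cite{HM}. In characteristic zero it is a subgroup of $\Omega^1_A/d(\pi A)$, and $\langle a,\pi\rangle$ corresponds to the class of an $A$-multiple of $a\,d\pi$ \cite{MS}. This form is zero, because $m\pi^{m-1}d\pi=0$.
\end{proof}

\subsection{The case $n=0$}
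Let $k$ be algebraically closed. Let $S=\Xb_+\amalg_D\Xb_-$ be obtained by gluing two copies of $\Xb$ along $D$. It is reduced, and the folding map $\Delta\colon S\to\Xb$ is finite and flat. In particular $S$ is quasi-projective of pure dimension $d$. Its regular locus is $X_+\amalg X_-$. Write $\CH_0^{LW}(S)$ for its Levine--Weibel Chow group. We need the following two results.

\begin{thm}[Levine {\cite[Theorem 1]{LevRR}}]\label{thm:levine}
If $S$ is reduced and quasi-projective of pure dimension $d\geq1$ over an infinite field, the kernel of $\CH_0^{LW}(S)\to K_0(S)$ is killed by $(d-1)!$.
\end{thm}

\begin{thm}[Binda--Krishna {\cite[Theorem 7.1]{BK}}]\label{thm:BK}
Let $k$ be algebraically closed and let $S$ be the double above. A zero-cycle on $X=X_+$ that vanishes in $\CH_0^{LW}(S)$ vanishes in $\CH_0(\Xb|D)$.
\end{thm}

The result in \cite{BK} is stronger: it embeds $\CH_0(\Xb|D)$ in a quotient of $\CH_0^{LW}(S)$.

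\begin{prop}\label{prop:zero}
If $k$ is algebraically closed, then $\cyc\colon A_0(\Xb|D)_\Q\to K_0(\Xb;D)^{(d)}$ is an isomorphism.
\end{prop}
\begin{proof}
We may assume $d\geq1$. By Proposition \ref{prop:excision}, and because $\iota_-\colon\Xb_-\to S$ is a section of $\Delta$, we have
\[
K_0(\Xb;D)^{(d)}\simeq K_0(S;\Xb_-)^{(d)}=\ker(\iota_-^*)\subset K_0(S)^{(d)}.
\]
These identifications respect the classes of points of $X=X_+$. Injectivity now follows from Theorems \ref{thm:levine} and \ref{thm:BK}.

For surjectivity, recall that $\psi$ acts by $\ell^j$ on the $j$-th graded piece of the $\gamma$-filtration. Hence $K_0(S)^{(d)}\subset F^d_\gamma K_0(S)_\Q$. We recall why $F_\gamma^dK_0(S)$ consists of classes of zero-cycles on the regular locus, working on each connected component of $S$.

Every vector bundle on $S$ has a globally generated twist. So an element of $F^d_\gamma K_0(S)$ is of the form $h^*\alpha$, where $h\colon S\to H$ is a morphism to a product of Grassmannians and $\alpha\in F^d_\gamma K_0(H)$. The class $\alpha$ is supported on a closed subset $Z\subset H$ of codimension at least $d$. A product of general linear groups acts transitively on $H$ and trivially on $K_0(H)$. After replacing $Z$ by a general translate, $h^{-1}(Z)$ is finite and misses $D$, by a dimension count. Thus $h^*\alpha$ is the class of a zero-cycle on $X_+\amalg X_-$.

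Finally, the projector $1-\Delta^*\iota_-^*$ onto $\ker(\iota_-^*)$ fixes the class of a point $x_+\in X_+$, and sends the class of its twin $x_-$ to $-[x_+]$. So $\ker(\iota_-^*)$ is spanned by points of $X_+$.
\end{proof}

\subsection{The general case}

\begin{thm}\label{thm:main}
For every field $k$ and every $n\geq0$, the map $\cyc\colon A_n(\Xb|D)_\Q\to K_n(\Xb;D)^{(d+n)}$ is an isomorphism.
\end{thm}
\begin{proof}
Assume first that $k$ is algebraically closed. We argue by induction on $n$, for all pairs at once, starting from Proposition \ref{prop:zero}. Let $n\geq1$ and let $(\Yb;E)$ be as in \ref{ssec:exchange}. By induction,
\begin{equation}\label{eq:ind}
A_{n-1}(\Yb|E)_\Q\simeq K_{n-1}(\Yb;E)^{(d+n)}.
\end{equation}

If $\xi\in K_n(\Xb;D)^{(d+n)}$, then $\delta\xi$ is a rational combination of classes $[(x,a),\beta]$, by \eqref{eq:ind}. By Lemma \ref{lem:exchange}, $\xi=\rho\delta\xi$ is a rational combination of classes $[x,\beta\{a\}]$. This proves surjectivity.

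For injectivity, define $r\colon Z_{n-1}(X\times\mathbb G_m)\to Z_n(X)$ by $r((x,a),\beta)=(x,\beta\{a\})$. We claim that
\begin{equation}\label{eq:r}
r\bigl(R_{n-1}(\Yb|E)\bigr)\subset R_n(\Xb|D).
\end{equation}
Consider a generator $\partial_C(\{f\}\gamma)$ given by a curve $C$ over $(\Yb;E)$. Let $a\in k(C)^\times$ be the coordinate on $\P^1$, and put $\zeta=\{f\}\gamma\{a\}$. Let $c$ be a point of $C$ over $X$. If $a$ is a unit at $c$, then $\partial_c\zeta=\partial_c(\{f\}\gamma)\{a(c)\}$. Otherwise $c$ lies over $E$, so that $f(c)=1$ and $\partial_c\zeta=0$. Thus $r$ sends our generator to the sum of the residues of $\zeta$ at all points over $X$.

If $C\to\Xb$ is constant, then $C$ is proper and this sum is zero by Suslin's reciprocity law. If not, $C$ is a curve over $(\Xb;D)$ and $f\equiv1\bmod D_C$, so the sum lies in $R_n(\Xb|D)$. This proves \eqref{eq:r}.

Now let $z=\sum_i(x_i,\beta_i\{a_i\})$ have trivial class in $K_n(\Xb;D)_\Q$, and put
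\[
\tilde z=\sum_i\bigl(((x_i,a_i),\beta_i)-((x_i,1),\beta_i)\bigr).
\]
Lemma \ref{lem:exchange} gives $\cyc(\tilde z)=\pm\delta\cyc(z)=0$. By \eqref{eq:ind}, $\tilde z$ lies in $R_{n-1}(\Yb|E)_\Q$. By \eqref{eq:r}, $z=r(\tilde z)$ lies in $R_n(\Xb|D)_\Q$.

Finally let $k$ be arbitrary. For a finite extension $k'/k$ there are pull-back and norm maps on $Z_n$ and on relative $K$-theory. They commute with $\cyc$, their composite is multiplication by $[k':k]$, and the norm preserves $R_n$. Over an algebraic closure $\bar k$, both $Z_n$ and $K_n$ are the colimits of their values over the fields $k'$, and each generator of $R_n$ is defined over some $k'$.

If $\cyc(z)=0$ rationally, the pull-back of $z$ therefore lies in $R_{n,\Q}$ over some $k'$. Taking the norm shows that $z\in R_n(\Xb|D)_\Q$. Similarly, a class of weight $d+n$ becomes a rational cycle class over some $k'$, and taking the norm shows that it is one over $k$.
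\end{proof}

Together with Theorem \ref{thm:conditions} and Proposition \ref{prop:exists}, this proves Theorem \ref{thm:A}.

\section{Cycles of positive dimension}\label{sec:positive}

\subsection{Marked coordinates}
Let $R$ and $t$ be as in Theorem \ref{thm:B}, and put $U=\Spec R[1/t]$. The complexes $z^q(R|D,*)$ are defined as before. They are the colimits of the complexes of the open neighborhoods of the chosen points. Dimension means transcendence degree over $k$.

For an integral $V\subset U\times\square^n$, let $I(V)$ be the set of indices $i$ such that $D\leq\{y_i=1\}$ on $\Vb^N$. The strong sup condition says that $I(V)\neq\emptyset$. For $n=0$ there are no admissible cycles, since every closed point of $\Spec R$ lies on $D$.

\begin{lem}\label{lem:integral}
We have $i\in I(V)$ if and only if $(y_i-1)/t\in k(V)$ is integral over $R$.
\end{lem}
\begin{proof}
If $(y_i-1)/t$ is integral over $R$, it is regular on $\Vb^N$, and so $i\in I(V)$. Conversely, let $i\in I(V)$. The locus $\{y_i=\infty\}$ of $\Vb^N$ misses the preimage of $D$. Its image in $\Spec R$ is closed and contains no closed point, so it is empty. Hence $(y_i-1)/t$ is a regular function on the proper $R$-scheme $\Vb^N$, and such a function is integral over $R$.
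\end{proof}

For a closed subset $W\subset\Spec R[u_1,\dots,u_r]$ finite over $R$, put $W^\circ=W\setminus\{tu_1\cdots u_r=0\}$. The functions $y_j=1+tu_j$ embed $W^\circ$ as a closed subset of $U\times\square^r$. They are units on $W$, so $W^\circ$ meets no proper face. Let
\[
B^r_*=\varinjlim_Wz_{d+r-q}(W^\circ,*)
\]
be the colimit of Bloch's cubical complexes, taken modulo degenerate cycles. It vanishes for $r>q$.

Fix a nonempty subset $J\subset\{1,\dots,n\}$ with $r$ elements. By Lemma \ref{lem:integral}, we have $J\subset I(V)$ exactly when $V$ is contained in some $W^\circ\times\square^{n-r}$, with $W^\circ$ placed in the coordinates $J$. Such a $V$ has no faces and is not degenerate in the directions of $J$. Consequently the non-degenerate admissible $V$ of codimension $q$ with $J\subset I(V)$ form a basis of $B^r_{n-r}$.

\begin{thm}\label{thm:ss}
There is a spectral sequence
\[
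E^1_{r,m}=H_m(B^r_*)\Longrightarrow\CH^q(R|D,m+2r-1)_{\ssup},\qquad1\leq r\leq q,
\]
with $d^1\colon E^1_{r,m}\to E^1_{r-1,m+1}$.
\end{thm}
\begin{proof}
For $r\geq1$, let $G_{r,n}$ be the free abelian group on the pairs $(V,J)$, where $V$ is a basis element of $z^q(R|D,n)_{\ssup}$ and $J=\{j_1<\dots<j_r\}\subset I(V)$. Put $d_i=\partial_i^\infty-\partial_i^0$ and define
\[
\partial'(V,J)=\sum_{s}(-1)^s(V,J\setminus\{j_s\})\quad(r\geq2),\qquad
\partial''(V,J)=\sum_{i\notin J}(-1)^i(d_iV,J).
\]
In the last term, $J$ is renumbered after the deletion of $i$. These differentials commute, because $d_jV=0$ for $j\in I(V)$. For the same reason $(V,\{j\})\mapsto V$ is a map of complexes $G_{1,*}\to z^q(R|D,*)_{\ssup}$.

For fixed $V$, the pairs $(V,J)$ span the chain complex of the nonempty simplex with vertex set $I(V)$. Hence the total complex, with $G_{r,n}$ in degree $n+r-1$, is quasi-isomorphic to $z^q(R|D,*)_{\ssup}$. We filter it by $r$. It remains to show that the homology of the column $G_{r,*}$ at $n=m+r$ is $H_m(B^r_*)$.

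Identify $\square$ with $\A^1$ by $y\mapsto y/(y-1)$, so that the faces $0$ and $\infty$ become $0$ and $1$. Multiplication of the coordinates $i$ and $i+1$ is a flat map $\square^{m+1}\to\square^m$. Pull-back along it preserves proper intersection with the faces, and it preserves degenerate cycles. It therefore defines $s_i\colon B^r_m\to B^r_{m+1}$ for $1\leq i\leq m$.

Setting one factor equal to $1$ gives the identity, and setting it equal to $0$ gives a degenerate cycle. So $d_is_i=d_{i+1}s_i=\mathrm{id}$. The other simplicial identities are immediate. Thus $A_p=B^r_{p+1}$ is a simplicial abelian group augmented over $B^r_0$, and $B^r_*$ is its augmented chain complex.

A subset $J\subset\{1,\dots,m+r\}$ with $r$ elements amounts to a non-decreasing map $b\colon\{1,\dots,m\}\to\{0,\dots,r\}$. Here $b(i)$ counts the elements of $J$ that precede the $i$-th element of the complement. For $m\geq1$ these maps are the $(m-1)$-simplices of $\Delta^r$, and deleting the $i$-th element of the complement gives the corresponding face.

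In $\partial''$ this deletion carries the sign $(-1)^{i+b(i)}$. Multiply each generator by $(-1)^{\sum_ib(i)}$. The column $G_{r,*}$ then becomes the chain complex of $A\otimes\Z[\Delta^r]$, augmented over $B_0^r$. Since $\Delta^r$ is simplicially contractible, the projection $A\otimes\Z[\Delta^r]\to A$ is a homotopy equivalence. This completes the proof.
\end{proof}

\subsection{The generic points of the divisor}
Let $R$ be the local ring at a generic point of $D$, with fraction field $K$ and residue field $\kappa$. Let $\cP_r$ be the set of closed points $w$ of $(\A^1_K\setminus\{1\})^r$ at which all the $(y_j-1)/t$ are integral over $R$. Now each $W^\circ$ is a finite subset of $\cP_r$, so that
\[
E^1_{r,m}=\bigoplus_{w\in\cP_r}\CH^{q-r}(K(w),m).
\]
For $w\in\cP_2$, let $w_1,w_2\in\cP_1$ be its two projections.

\begin{cor}\label{cor:dvr}
We have $\CH^q(R|D,n)_{\ssup}=0$ for $n<q$, and there is an exact sequence
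\[
\bigoplus_{w\in\cP_2}K^M_{q-2}(K(w))\longrightarrow\bigoplus_{w\in\cP_1}K^M_{q-1}(K(w))\longrightarrow\CH^q(R|D,q)_{\ssup}\longrightarrow0.
\]
The first map sends $(w,\beta)$ to $\bigl(w_1,N_{K(w)/K(w_1)}(\{y_2\}\beta)\bigr)+\bigl(w_2,N_{K(w)/K(w_2)}(\{y_1\}\beta)\bigr)$. For $1\leq q\leq d$, the kernel of $\CH^q(R|D,q)_{\ssup}\to\CH^q(R|D,q)_\Sigma$ has infinite rank.
\end{cor}
\begin{proof}
The group $E^1_{r,m}$ vanishes for $m<q-r$. So the $r$-th column contributes only in total degrees at least $q+r-1$. This gives the vanishing, and shows that the group in degree $q$ is the cokernel of $d^1\colon E^1_{2,q-2}\to E^1_{1,q-1}$.

For $V=(y_1,y_2,b_3,\dots,b_q)$ we have $\partial'(V,\{1,2\})=(V,\{1\})-(V,\{2\})$. The signs attached to these two generators in the proof of Theorem \ref{thm:ss} are $(-1)^{q-1}$ and $(-1)^{q-2}$. This gives the formula for $d^1$, up to an overall sign.

Let $\pi$ be a uniformizer of $R$, and define $\mathrm{sp}\colon K^M_{q-1}(K)\to K^M_{q-1}(\kappa)$ by $\mathrm{sp}(\beta)=\partial(\{\pi\}\beta)$. For $w\in\cP_2$, each $y_j$ is congruent to $1$ at every place of $K(w)$ above $R$. Tame symbols commute with norms, so $\mathrm{sp}$ kills $N_{K(w)/K}(\{y_j\}\beta)$. Keeping only the $K$-rational points of $\cP_1$, we obtain a homomorphism
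\begin{equation}\label{eq:detect}
\CH^q(R|D,q)_{\ssup}\longrightarrow\bigoplus_{u\in(1+tR)\setminus\{1\}}K^M_{q-1}(\kappa).
\end{equation}

If $q\leq d$, choose $b_2,\dots,b_q\in R^\times$ whose residues are algebraically independent over $k$. Their symbol has infinite order in $K_{q-1}^M(\kappa)$, as one sees by taking iterated residues. By \eqref{eq:detect}, the classes
\[
([u]+[v]-[uv])\times(b_2,\dots,b_q),\qquad u,v,uv\in(1+tR)\setminus\{1\},
\]
span a group of infinite rank.

They vanish for the sum condition. Indeed, $[uv]-[u]-[v]$ is the boundary of Totaro's curve $y_2=u(y_1-v)/(y_1-uv)$, on which
\[
y_2-1=(u-1)\,\frac{y_1}{y_1-uv}.
\]
Let $\ord$ be a divisorial valuation on its normalized closure with $\ord(t)=e>0$, and put $e'=\max(\ord(y_1-1),0)$. If $e'<e$, the displayed formula gives $\ord(y_2-1)\geq e-e'$. So the curve satisfies the sum condition, and so does its product with $(b_2,\dots,b_q)$.
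\end{proof}

In particular, $\CH^1(R|D,1)_{\ssup}$ is the free abelian group on $\cP_1$. This already has a global consequence.

\begin{cor}\label{cor:sharp}
Let $d\geq1$ and let $D\subset\A^d_k$ be the hyperplane $x_1=0$. Then $K_*(\A^d;D)=0$, while the group $\CH^1(\A^d|D,1)_{\ssup}$, whose cycles have dimension $d$, has infinite rank.
\end{cor}
\begin{proof}
The first assertion is homotopy invariance. For a non-constant polynomial $f\equiv1\bmod x_1$, the graph $\Gamma_f$ satisfies the strong sup condition and has boundary $\operatorname{div}(f)$. Hence $2\Gamma_f-\Gamma_{f^2}$ is closed. At the generic point of $D$ its class is $2[f]-[f^2]\in\Z[\cP_1]$. For $f=(1+x_1)^{2^i}$, $i\geq0$, these elements are linearly independent.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Binda} F.~Binda, \emph{A cycle class map from Chow groups with modulus to relative $K$-theory}, Doc. Math. 23 (2018); arXiv:1706.07126.
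\bibitem{BK} F.~Binda and A.~Krishna, \emph{Zero cycles with modulus and zero cycles on singular varieties}, Compos. Math. 154 (2018); arXiv:1512.04847.
\bibitem{BKS} F.~Binda, A.~Krishna and S.~Saito, \emph{Bloch's formula for $0$-cycles with modulus and higher-dimensional class field theory}, J. Algebraic Geom. 32 (2023).
\bibitem{BS} F.~Binda and S.~Saito, \emph{Relative cycles with moduli and regulator maps}, J. Inst. Math. Jussieu 18 (2019).
\bibitem{Bloch} S.~Bloch, \emph{Algebraic cycles and higher $K$-theory}, Adv. Math. 61 (1986).
\bibitem{BE} S.~Bloch and H.~Esnault, \emph{The additive dilogarithm}, Doc. Math., Extra Vol. Kato (2003).
\bibitem{BlK} S.~Bloch and K.~Kato, \emph{$p$-adic \'etale cohomology}, Publ. Math. IH\'ES 63 (1986).
\bibitem{DS} R.~K.~Dennis and M.~R.~Stein, \emph{$K_2$ of discrete valuation rings}, Adv. Math. 18 (1975).
\bibitem{GS} H.~Gillet and C.~Soul\'e, \emph{Filtrations on higher algebraic $K$-theory}, Proc. Sympos. Pure Math. 67 (1999).
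\bibitem{GK0} R.~Gupta and A.~Krishna, \emph{$K$-theory and $0$-cycles on schemes}, J. Algebraic Geom. 29 (2020).
\bibitem{GK1} R.~Gupta and A.~Krishna, \emph{Zero-cycles with modulus and relative $K$-theory}, Ann. K-Theory 5 (2020); arXiv:1906.08536.
\bibitem{GK2} R.~Gupta and A.~Krishna, \emph{Relative $K$-theory via $0$-cycles in finite characteristic}, Ann. K-Theory 6 (2021); arXiv:1910.06630.
\bibitem{HM} L.~Hesselholt and I.~Madsen, \emph{Cyclic polytopes and $K$-theory of truncated polynomial algebras}, Invent. Math. 130 (1997).
\bibitem{IK} R.~Iwasa and W.~Kai, \emph{Isomorphisms up to bounded torsion between relative $K_0$-groups and Chow groups with modulus}, J. Inst. Math. Jussieu 20 (2021).
\bibitem{KY} B.~Kahn and T.~Yamazaki, \emph{Voevodsky's motives and Weil reciprocity}, Duke Math. J. 162 (2013).
\bibitem{KP} A.~Krishna and J.~Park, \emph{Moving lemma for additive higher Chow groups}, Algebra Number Theory 6 (2012).
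\bibitem{LevRev} M.~Levine, \emph{Bloch's higher Chow groups revisited}, Ast\'erisque 226 (1994).
\bibitem{LevLambda} M.~Levine, \emph{Lambda-operations, $K$-theory and motivic cohomology}, Fields Inst. Commun. 16 (1997).
\bibitem{LevRR} M.~Levine, \emph{Riemann--Roch for $0$-cycles on a singular variety}, arXiv:2609.32599 (2026).
\bibitem{MS} H.~Maazen and J.~Stienstra, \emph{A presentation for $K_2$ of split radical pairs}, J. Pure Appl. Algebra 10 (1977/78).
\bibitem{NS} Yu.~Nesterenko and A.~Suslin, \emph{Homology of the general linear group over a local ring, and Milnor's $K$-theory}, Math. USSR Izv. 34 (1990).
\bibitem{Rul} K.~R\"ulling, \emph{The generalized de Rham--Witt complex over a field is a complex of zero-cycles}, J. Algebraic Geom. 16 (2007).
\bibitem{Soule} C.~Soul\'e, \emph{Op\'erations en $K$-th\'eorie alg\'ebrique}, Canad. J. Math. 37 (1985).
\bibitem{TT} R.~Thomason and T.~Trobaugh, \emph{Higher algebraic $K$-theory of schemes and of derived categories}, The Grothendieck Festschrift III, Birkh\"auser (1990).
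\bibitem{Totaro} B.~Totaro, \emph{Milnor $K$-theory is the simplest part of algebraic $K$-theory}, $K$-Theory 6 (1992).
\end{thebibliography}
\end{document}
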